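\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}

\title{Projections at the Critical Dimension and Vitushkin's Problem for Lacunary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we study orthogonal projections of sets whose dimension equals that of the target. The open half of Vitushkin's conjecture asks whether every compact planar set of positive Favard length has positive analytic capacity.

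We prove this, with the conjectured linear bound, for all \emph{lacunary} compact sets. These are defined by an upper bound on covering numbers along a rapidly decreasing sequence of scales. They need not be random, self-similar, homogeneous, or of $\sigma$-finite length. The result follows from an exact criterion that holds in every dimension and codimension: the average measure of the projections of a lacunary set is comparable to its Riesz capacity. In particular, either almost every projection has positive measure or almost every projection is null. We do not settle the conjecture for general compact sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task of geometric measure theory is to decide when a set casts shadows of positive measure. Fix integers $1\leq m<n$. The \emph{Favard measure} of a compact set $E\subseteq\R^n$ is
\[\Fav_m(E)=\int_{G(n,m)}\cH^m(\proj_V E)\,dV\,,\]
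where $\proj_V$ is the orthogonal projection onto the $m$-dimensional subspace $V$, and $dV$ is the invariant probability measure. When $n=2$, this is the \emph{Favard length}. Sets of Hausdorff dimension below $m$ have Favard measure zero, and sets of dimension above $m$ have positive Favard measure, so the difficulty is at dimension exactly $m$.

The classical sufficient condition uses energy and Riesz capacity,
\[I_m(\nu)=\iint\frac{d\nu(z)\,d\nu(z')}{|z-z'|^m}\quad\text{and}\quad\Capa_m(E)=\sup_\nu\frac{1}{I_m(\nu)}\,,\]
where the supremum is over probability measures on $E$. The following form of it is found in~\cite[Chapter 9]{Mattila95}.

\begin{thm}[\cite{Marstrand54,Kaufman68,Mattila75}]\label{thm:classical}
There is a constant $c>0$, depending only on $n$, such that $\Fav_m(E)\geq c\Capa_m(E)$ for every compact $E\subseteq\R^n$. If $\Capa_m(E)>0$, then $\cH^m(\proj_VE)>0$ for almost every $V$.
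\end{thm}

Necessary conditions are harder to find. For sets of $\sigma$-finite $\cH^m$ measure, the Besicovitch--Federer theorem~\cite[Chapter 18]{Mattila95} gives a complete answer in terms of rectifiability. No such answer is known for larger sets, whose projections can be prescribed almost arbitrarily~\cite{Falconer86}.

The best known question of this kind comes from complex analysis. The \emph{analytic capacity} $\gamma(E)$ of a compact set $E\subseteq\C$ is the supremum of $|f'(\infty)|$ over analytic functions $f$ on $\C\setminus E$ with $|f|\leq1$. It vanishes exactly when $E$ is removable for bounded analytic functions. Vitushkin~\cite{Vitushkin67} conjectured that $\gamma(E)=0$ if and only if $\Fav_1(E)=0$. For sets of finite length this is true, by work of Calder\'on~\cite{Calderon77} and David~\cite{David98}. Mattila~\cite{Mattila86} disproved the general equivalence, and Jones and Murai~\cite{JonMur88} found a set with $\gamma(E)>0$ and $\Fav_1(E)=0$. The other implication,
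\begin{equation}\label{eq:vit}
\Fav_1(E)>0\ \Longrightarrow\ \gamma(E)>0\,,
\end{equation}
is still open~\cite{Tolsa26,ChDaDe26}, as is its quantitative form $\gamma(E)\geq c\Fav_1(E)$.

Beyond sets of $\sigma$-finite length, progress has required extra information about the projections or about the way the set is built. Chang and Tolsa~\cite{ChaTol20} assume that $E$ carries a measure whose projections are square integrable over an interval of directions. D\k{a}browski and Villa~\cite{DabVil} assume large projections at every location and scale. Quantitative results are known for Ahlfors regular sets, due to D\k{a}browski~\cite{Dabrowski24}, and for self-similar constructions, due to Jia, Mangiapanello, Marshall, and Risner~\cite{JMMR26}. Chang, D\k{a}browski, and Del Nin~\cite{ChDaDe26} recently verified~\eqref{eq:vit} in expectation for a family of non-homogeneous random Cantor sets.

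Here we assume only an upper bound on certain covering numbers.

\begin{defn}
Let $A\geq1$. A compact set $E\subseteq\R^n$ is \emph{$(m,A)$-lacunary} if there are positive numbers $\delta_0,\delta_1,\ldots$ such that $E$ lies in a cube of side $\delta_0\leq1/2$ and the following hold for every $k\geq1$.
\begin{enumerate}
\item $\delta_k\leq\delta_{k-1}^{\,n+2}$.
\item The intersection of $E$ with any ball of radius $d_k=\delta_k^{\,m/n}\delta_{k-1}^{\,1-m/n}$ can be covered by $A$ balls of radius $\delta_k$.
\end{enumerate}
\end{defn}

The radius $d_k$ is the critical one: $\delta_k$-balls placed $d_k$ apart inside a $\delta_{k-1}$-ball number about $(\delta_{k-1}/\delta_k)^m$. Hence lacunary sets have Hausdorff dimension at most $m$, although their $\cH^m$ measure need not be $\sigma$-finite. The balls may be positioned in any way, including ways tailored to the projections, and every compact subset of a lacunary set is lacunary.

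Our first main theorem shows that for these sets the converse of Theorem~\ref{thm:classical} is true.

\begin{thm}\label{thm:main1}
Let $E\subseteq\R^n$ be $(m,A)$-lacunary. Then
\[C^{-1}\Capa_m(E)\leq\Fav_m(E)\leq C\Capa_m(E)\,,\]
where $C$ depends only on $n$ and $A$. In particular, $\cH^m(\proj_VE)$ is either positive for almost every $V$ or zero for almost every $V$.
\end{thm}

Our second main theorem answers Vitushkin's question for lacunary sets, together with its analogue in higher dimensions.

\begin{thm}\label{thm:main2}
If $E\subseteq\C$ is $(1,A)$-lacunary, then
\[\gamma(E)\geq c\Fav_1(E)\,,\]
where $c>0$ depends only on $A$. If $E\subseteq\R^n$ is $(n-1,A)$-lacunary and $\Fav_{n-1}(E)>0$, then $E$ is not removable for Lipschitz harmonic functions.
\end{thm}

For Cantor sets the criterion becomes a series test. Let $\delta_0\leq1/2$ and $\delta_k\leq\delta_{k-1}^{\,n+2}$, and start with a closed cube of side $\delta_0$. At step $k$, divide each current cube into $q_k^n$ congruent subcubes, and keep one closed cube of side $\delta_k$, placed anywhere, in each of them. We call the limit a \emph{grid Cantor set}, and we write $L_k=(q_1\cdots q_k)^n\delta_k^m$.

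\begin{thm}\label{thm:main3}
Let $E$ be a grid Cantor set with $L_k\leq AL_{k-1}$ for all $k\geq1$. Then, for every placement of the cubes,
\[C^{-1}\Big(\sum_{k\geq0}L_k^{-1}\Big)^{-1}\leq\Fav_m(E)\leq C\Big(\sum_{k\geq0}L_k^{-1}\Big)^{-1}\,,\]
where $C$ depends only on $n$ and $A$.
\end{thm}

The closest earlier results are upper bounds of this type for \emph{randomly} placed pieces, due to Peres and Solomyak~\cite{PerSol02,PerSol05} and to Chang, D\k{a}browski, and Del Nin~\cite{ChDaDe26}. Those bounds need no separation of scales. There the pieces met by a fixed line form a branching process, and the model is Lyons' theorem~\cite{Lyons92} that the survival probability of percolation on a tree is comparable to a capacity.

For a fixed set, the only randomness is in the choice of the line, and this gives at best pairwise independence. That is not enough to force extinction, since all of the variance could be carried by a few very rich lines. We exclude this by constructing a \emph{bounded} test function that detects the variance. We then run a supermartingale in the space of lines, which plays the part of the series law for resistances in Lyons' theorem. To build the test function we thin the set until a typical projection is nearly injective at the working scale. Lutz and Stull~\cite{LutStu17} used such thinning in an algorithmic form, and Orponen~\cite{Orponen21} in a combinatorial one. We combine it with orthogonality of frequency sectors, as in C\'ordoba~\cite{Cordoba77}.

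\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a nonempty $(m,A)$-lacunary set, translated so that $E\subseteq[0,1)^n$. We write $C_n$ for constants that depend only on $n$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $n$ and $A$. Cubes are half-open unless stated otherwise, $|\Gamma|$ is the Lebesgue measure of a set $\Gamma$, and $\avg$ denotes an average.

\subsection{Planes and Projections}

Let $l=n-m$ and $M=ml$. We write points as $z=(x,y)\in\R^l\times\R^m$, and we identify $m\times l$ matrices with $\R^M$, with the Euclidean norm. For $a\in\R^M$, let
\[\pi_az=y-ax\,.\]
The pair $(a,b)\in\R^M\times\R^m$ represents the plane $\{z:\pi_az=b\}$. For $F\subseteq\R^n$, let
\[T(F)=\{(a,\pi_az):a\in[-1,1]^M,\ z\in F\}\,.\]
By choosing a maximal minor, we see that every $l$-dimensional subspace is, after a permutation of coordinates, the kernel of some $\pi_a$ with $a\in[-1,1]^M$. On this chart, $dV$ is comparable to $da$, and $\pi_a$ differs from the orthogonal projection with the same kernel by a uniformly bi-Lipschitz linear map. After permuting coordinates, we may therefore assume that
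\begin{equation}\label{eq:chart}
\Fav_m(E)\leq C_n|T(E)|\,.
\end{equation}

For a finite measure $\nu$ on $E$, let $\cR\nu$ be the measure on $\R^M\times\R^m$ given by
\[\int g\,d\cR\nu=\iint g(a,\pi_az)\,da\,d\nu(z)\,.\]
Its mean density on a cube $\Gamma$ is
\[u(\nu,\Gamma)=\cR\nu(\Gamma)/|\Gamma|\,.\]

\subsection{Scales and Discrete Energy}

Lemma~\ref{lem:waves} will fix a constant $\ve\in(0,1)$ depending only on $n$ and $A$. Let $h_k$ be the largest power of $2$ not exceeding $\ve\delta_k$. Let $r_k=h_k/\Lambda$, where $\Lambda$ is a large power of $2$, depending only on $n$, that is fixed in Observation~\ref{obs:chords}. We also set
\[e_k=\delta_k^{1/(2n)}\,.\]
Since $\delta_k\leq2^{-4^k}$, we have $\sum_ke_k\leq C_n$.

Let $\cD_k$ be the family of dyadic cubes of side $r_k$ in $\R^n$, and let $Q_k(z)\in\cD_k$ be the one containing $z$. For a finite measure $\nu$ on $E$, define
\[\theta_k^\nu(z)=\frac{\nu(Q_k(z))}{r_k^m}\quad\text{and}\quad\cE_j(\nu)=\sum_{k=0}^j\sum_{Q\in\cD_k}\frac{\nu(Q)^2}{r_k^m}\,.\]
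The next lemma says that the scales $r_k$ account for all of the energy.

\begin{lem}\label{lem:energy}
For every finite measure $\nu$ on $E$ and every $j\geq0$,
\[\iint\frac{d\nu(z)\,d\nu(z')}{\max\{|z-z'|,r_j\}^m}\lesssim\cE_j(\nu)\,.\]
\end{lem}

\begin{proof}
The left side is at most $C_n\sum_t t^{-m}\sum_P\nu(P)^2$, where $t\geq r_j$ ranges over powers of $2$ and $P$ over dyadic cubes of side $t$. Suppose that $r_k\leq t<r_{k-1}$. By lacunarity, $P$ contains $O(1+(t/d_k)^n)$ cubes of $\cD_k$ that meet $E$. Since $d_k^n=\delta_k^m\delta_{k-1}^l$, the Cauchy--Schwarz inequality gives
\[t^{-m}\sum_P\nu(P)^2\lesssim\Big(\Big(\frac{r_k}{t}\Big)^m+\Big(\frac{t}{\delta_{k-1}}\Big)^l\Big)\sum_{Q\in\cD_k}\frac{\nu(Q)^2}{r_k^m}\,.\]
The factor in parentheses has bounded sum over these $t$. For $t\geq r_0$ the same estimate holds with $k=0$ and the factor $(r_0/t)^m$, because $E$ meets $O(1)$ cubes of $\cD_0$.
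\end{proof}

\subsection{Kernels}

The \emph{spectrum} of a function is the support of its Fourier transform. In each dimension, fix an even Schwartz function $\varphi\geq0$ with integral $1$ and spectrum in the unit ball. It is real analytic, so it has positive integral over the unit ball. On $\R^m$, also fix a real, even Schwartz function $\psi$ whose Fourier transform equals $1$ on the unit ball. For a function $f$ on $\R^D$, we write $f_t(v)=t^{-D}f(v/t)$.

\begin{obs}\label{obs:osc}
Let $D\leq n^2$. Suppose that $f:\R^D\to\R$ is supported in a cube of side $h$ and has Lipschitz constant $O(1/h)$. If $g$ is bounded and has spectrum in $\{|\zeta|\geq\rho\}$, then
\[\Big|\int fg\Big|\lesssim\frac{h^D}{\rho h}\,\|g\|_\infty\,.\]
\end{obs}

\begin{proof}
We have $g*\varphi_{2/\rho}=0$, so $\int fg=\int(f-f*\varphi_{2/\rho})g$. Moreover, $\|f-f*\varphi_{2/\rho}\|_1\lesssim\|\nabla f\|_1/\rho\lesssim h^{D-1}/\rho$.
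\end{proof}

\section{Bounding the Fluctuations of Projections}\label{sec:fluct}

This section concerns a single level $k$. We abbreviate
\[h=h_k,\qquad e=e_k,\qquad\delta=\delta_{k+1},\qquad d=d_{k+1}\,,\]
and we let $\sigma$ be the largest power of $2$ not exceeding $eh$. The letters $J,J'$ denote dyadic cubes of side $h$ in $[0,1)^l$. We write $x_J$ for the center of $J$, and $E_J=E\cap(J\times\R^m)$ for the part of $E$ in the corresponding slab.

Our goal is to show that $\cR\nu$ cannot be nearly uniform inside a cube of side $h$. Informally, there are two reasons.
\begin{enumerate}
\item Each slab is so thin that a typical plane passing within $\delta$ of $E_J$ does so in essentially one place. The contribution of $E_J$ therefore oscillates at wavelength $\delta$.
\item Distant slabs oscillate in different directions of the space of planes, so they cannot cancel one another.
\end{enumerate}
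Our first lemma provides, for each slab, a bounded function that detects its oscillation. Given $K\geq1$, we say that $J$ and $J'$ are \emph{near} if $|x_J-x_{J'}|\leq4nKh$, and \emph{far} otherwise.

\begin{lem}\label{lem:waves}
There are constants $c_1\in(0,1]$, $K\geq1$, $\ve\in(0,1)$, and $k_0$, depending only on $n$ and $A$, such that for all $k\geq k_0$ we have $Kh\leq1$, and there are smooth real functions $Y_J=Y_J^+-Y_J^-$ on $\R^M\times\R^m$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] $|Y_J|\leq C_n$, $Y_J$ is integrable, and its spectrum lies in
\[\big\{(\alpha,\beta):|\alpha-\beta x_J^{T}|\leq h/\delta,\ \ 1/(K\delta)\leq|\beta|\leq1/\delta\big\}\,.\]
\item[\textup{(ii)}] $Y_J^+\geq0$, and $Y_J^+(a,\pi_az)\geq c_1$ for all $z\in E_J$ and $a\in[-2,2]^M$.
\item[\textup{(iii)}] There is a symmetric nonnegative matrix $(\eta_{JJ'})$, with row sums at most $c_1/2$, such that
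\[\avg_{a\in I}|Y_J^-(a,\pi_az)|\leq\eta_{JJ'}\]
whenever $J'$ is near $J$, $z\in E_{J'}$, and $I\subseteq[-2,2]^M$ is a cube of side $\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
We will choose $K$ first, then $\ve$, then $k_0$. Let $R=6nKh$. Both $\delta/d$ and $d/\delta_k$ are at most $(\delta/\delta_k)^{1/n}$. Since $\delta\leq\delta_k^{n+2}$,
\[\frac{(\delta/\delta_k)^{1/n}}{\sigma}\leq\frac4\ve\,\delta^{1/n}\delta_k^{-(2n+3)/(2n)}\leq\frac4\ve\,\delta^{1/(2n(n+2))}\,.\]
Thus, given $K$ and $\ve$, we can choose $k_0$ so that for all $k\geq k_0$ we have $K\delta\leq d\leq h\leq1/K$ and
\begin{equation}\label{eq:k0}
\log\Big(\frac{2R}{d}\Big)\Big(\frac{d}{\sigma R}\Big)^m\leq1\,,\qquad\log\Big(\frac{2R}{d}\Big)\Big(\frac{\delta}{\sigma d}\Big)^m\leq(K\ve)^l\,.
\end{equation}

Let
\[U_J=\{(a,b):a\in[-3,3]^M,\ \dist(b,\pi_aE_J)\leq2n\delta\}\,.\]
On $\R^m$, let $g^+=\varphi_\delta$ and $g^-=\varphi_\delta*\psi_{K\delta}$. Define
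\[Y_J^\pm(a,b)=\int_{\R^M}\int_{\R^m}\mathbf 1_{U_J}(a-s,\,b+sx_J-v)\,\varphi_{\delta/h}(s)\,g^\pm(v)\,dv\,ds\,.\]
Then $Y_J$ is integrable, $|Y_J|\leq1+\|\psi\|_1$, and the Fourier transform of $Y_J$ is that of $\mathbf 1_{U_J}$ multiplied by
\[\widehat\varphi\big((\delta/h)(\alpha-\beta x_J^T)\big)\,\widehat\varphi(\delta\beta)\,\big(1-\widehat\psi(K\delta\beta)\big)\,.\]
This proves (i).

For (ii), let $z=(x,y)\in E_J$, $|s|\leq\delta/h$, and $|v|\leq\delta$. Then
\[|\pi_az+sx_J-v-\pi_{a-s}z|=|s(x_J-x)-v|\leq2n\delta\,,\]
so the indicator in the definition of $Y_J^+(a,\pi_az)$ equals $1$. Hence (ii) holds with a constant $c_1$ that depends only on $n$.

For (iii), let $Z$ be a maximal $\delta$-separated subset of $E$. By lacunarity, every ball of radius $d$ contains at most $C_nA$ points of $Z$. Let $Z_J$ consist of the points $z'=(x',y')\in Z$ with $|x'-x_J|\leq nh$. Every $(a,b)\in U_J$ satisfies $|b-\pi_az'|\leq C_n\delta$ for some $z'\in Z_J$. So the indicator in the definition of $Y_J^-(a,\pi_az)$ vanishes unless
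\[|\pi_a(z-z')+s(x_J-x')-v|\leq C_n\delta\quad\text{for some }z'\in Z_J\,.\]
We have $|g^-(v)|\leq C_n(K\delta)^{-m}(1+|v|/(K\delta))^{-m-1}$. The integral of $|g^-|$ over the values of $v$ allowed by one point $z'$ is therefore at most
\[C_nK^{-m}\Big(1+\frac{|\pi_a(z-z')|}{K\delta}\Big)^{-m-1}\Big(1+\frac{h|s|}{\delta}\Big)^{m+1}\,.\]
Integrating against $\varphi_{\delta/h}(s)$ and summing over $z'$ gives
\begin{equation}\label{eq:minus}
|Y_J^-(a,\pi_az)|\leq C_nK^{-m}\sum_{i\geq0}2^{-i(m+1)}\,\#\{z'\in Z_J:|\pi_a(z-z')|\leq2^iK\delta\}\,.
\end{equation}

Now let $z=(x,y)\in E_{J'}$ with $J'$ near $J$. Every $z'\in Z_J$ has $|x'-x|\leq R$. We count these points with Lemma~\ref{lem:count} in the Appendix. Points with $|x'-x|\leq d$ occur only if $|x_J-x_{J'}|\leq3nh$. By part (i) of that lemma and $K\delta\leq d$, they contribute at most $C_nAK^{-m}$ to~\eqref{eq:minus}. For the other points we use part (ii), the inequalities~\eqref{eq:k0}, and
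\[\delta^mR^l/d^n=(R/\delta_k)^l\leq C_n(K\ve)^l\,.\]
On average over $a\in I$, they contribute at most $C_nA(K\ve)^l$. We may therefore take
\[\eta_{JJ'}=C_nA\Big(K^{-m}\,\mathbf 1_{\{|x_J-x_{J'}|\leq3nh\}}+(K\ve)^l\Big)\]
for near pairs and $\eta_{JJ'}=0$ for far pairs. The row sums are at most $C_nA(K^{-m}+K^{2l}\ve^l)$. This is at most $c_1/2$ if we choose $K$ large and then $\ve$ small.
\end{proof}

For the rest of this section, $k\geq k_0$ and $\Gamma\subseteq[-2,2]^M\times\R^m$ is a cube of side $h$. The \emph{depth} of a point is its distance from the complement of $\Gamma$ in the maximum norm. Fix a cutoff $\chi$ with values in $[0,1]$ and Lipschitz constant $C_n/h$ that equals $1$ at depth at least $h/12$ and $0$ at depth at most $h/24$. For $z\in E$, let
\[\chi_z(a)=\chi(a,\pi_az)\quad\text{and}\quad\xi(z)=h^{-M}\int\chi_z(a)\,da\in[0,1]\,.\]

\begin{obs}\label{obs:chords}
If $\Lambda$ is large enough, then there is a constant $c_2\in(0,1]$, depending only on $n$, for which the following hold.
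\begin{itemize}
\item[\textup{(i)}] $\nu(\{z:\chi_z\not\equiv0\})\leq C_nh^mu(\nu,\Gamma)$ for every finite measure $\nu$ on $E$.
\item[\textup{(ii)}] If $z\in E$ and $(a,\pi_az)$ has depth at least $h/6$ for some $a$, then $\xi\geq c_2$ on $E\cap Q_k(z)$.
\end{itemize}
\end{obs}

\begin{proof}
The map $(a,z)\mapsto(a,\pi_az)$ is $C_n$-Lipschitz on $[-3,3]^M\times[0,1]^n$. If $\chi_z(a)\neq0$, then $(a',\pi_{a'}z)\in\Gamma$ for all $|a'-a|\leq h/C_n$, which gives (i). In (ii), the point $(a',\pi_{a'}z')$ has depth at least $h/12$ for all $|a'-a|\leq h/C_n$ and $z'\in Q_k(z)$, provided that $r_k=h/\Lambda$ is a small enough multiple of $h$.
\end{proof}

The \emph{weight} of the slab over $J$, and the sum of the squared weights, are
\[w_J(\nu)=h^{-m}\int_{E_J}\xi\,d\nu\quad\text{and}\quad X(\nu)=\sum_Jw_J(\nu)^2\,.\]
Since $\chi\leq\mathbf 1_\Gamma$,
\begin{equation}\label{eq:sumw}
\sum_Jw_J(\nu)\leq u(\nu,\Gamma)\,.
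\end{equation}
If the slabs fluctuated independently, each by an amount comparable to its weight, then the total would have variance about $X(\nu)$. The next lemma exhibits this much fluctuation with a bounded test function.

\begin{lem}\label{lem:test}
Let $\nu$ be a finite measure on $E$, and write $u=u(\nu,\Gamma)$ and $X=X(\nu)$. There is a function $S$, vanishing outside $\Gamma$, such that
\begin{itemize}
\item[\textup{(i)}] $|S|\lesssim u$, and $S$ has Lipschitz constant $O(u/\delta)$;
\item[\textup{(ii)}] $|\avg_\Gamma S|\lesssim eu$ and $\avg_\Gamma S^2\lesssim X+eu^2$;
\item[\textup{(iii)}] $\displaystyle\frac1{|\Gamma|}\int S\,d\cR\nu\geq\frac{c_1}{2}X-O(eu^2)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $w_J=w_J(\nu)$, and let
\[S=\chi\sum_Jw_JY_J\,.\]
The spectrum of $Y_J$ lies in a ball of radius $C_n/\delta$, so $|\nabla Y_J|\leq C_n/\delta$ by Bernstein's inequality. Together with~\eqref{eq:sumw}, this proves (i).

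Next we record three consequences of Lemma~\ref{lem:waves}(i). First, the spectrum of $Y_J$ is at distance at least $1/(K\delta)\geq h/\delta$ from the origin. Second, suppose that $J$ and $J'$ are far and that $z=(x,y)\in E_{J'}$. If $(\alpha,\beta)$ is in the spectrum of $Y_J$, then
\begin{equation}\label{eq:far}
|\alpha-\beta x^T|\geq|\beta|\,|x-x_J|-h/\delta\geq2h/\delta\,.
\end{equation}
By Fourier inversion, the function $a\mapsto Y_J(a,\pi_az)$ has spectrum among these frequencies $\alpha-\beta x^T$. Third, \eqref{eq:far} also holds with $x=x_{J'}$. So if $(\alpha',\beta')$ is in the spectrum of $Y_{J'}$, then
\[|(\alpha+\alpha')-(\beta+\beta')x_{J'}^T|\geq h/\delta\,.\]
Hence the spectrum of $Y_JY_{J'}$ is at distance at least $h/(C_n\delta)$ from the origin. In all three cases, Observation~\ref{obs:osc} gains a factor $\delta/h^2\lesssim e$.

The first case gives $|\avg_\Gamma\chi Y_J|\lesssim e$, so $|\avg_\Gamma S|\lesssim eu$. By the third case, and because each $J$ is near $O(1)$ cubes,
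\[\avg_\Gamma S^2\lesssim\sum_{J,J'\text{ near}}w_Jw_{J'}+e\sum_{J,J'\text{ far}}w_Jw_{J'}\lesssim X+eu^2\,.\]
This proves (ii).

For (iii), we have
\begin{equation}\label{eq:expand}
\frac1{|\Gamma|}\int S\,d\cR\nu=\sum_{J,J'}w_J\,h^{-m}\int_{E_{J'}}B_J(z)\,d\nu(z)\,,
\end{equation}
where
\[B_J(z)=h^{-M}\int\chi_z(a)Y_J(a,\pi_az)\,da\,.\]
Let $z\in E_{J'}$. If $J$ and $J'$ are far, then $|B_J(z)|\lesssim e$ by the second case above. If they are near, partition the projection of $\Gamma$ onto $\R^M$ into cubes $I$ of side $\sigma$. On each of them $\chi_z$ varies by at most $C_n\sigma/h\leq C_ne$, so Lemma~\ref{lem:waves}(iii) gives
\[h^{-M}\int\chi_z(a)|Y_J^-(a,\pi_az)|\,da\leq\eta_{JJ'}\big(\xi(z)+C_ne\big)\,.\]
By Lemma~\ref{lem:waves}(ii), in both cases
\[B_J(z)\geq\big(c_1\mathbf 1_{\{J=J'\}}-\eta_{JJ'}\big)\xi(z)-O(e)\,\mathbf 1_{\{\chi_z\not\equiv0\}}\,.\]
We insert this into~\eqref{eq:expand} and apply Observation~\ref{obs:chords}(i) and~\eqref{eq:sumw}, obtaining
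\[\frac1{|\Gamma|}\int S\,d\cR\nu\geq c_1X-\sum_{J,J'}\eta_{JJ'}w_Jw_{J'}-O(eu^2)\,.\]
The double sum is at most $c_1X/2$, by $2w_Jw_{J'}\leq w_J^2+w_{J'}^2$ and the bound on row sums.
\end{proof}

Fluctuation lowers the average of the concave function
\[\Phi(t)=\frac{t}{1+t}\,.\]
We now spend that gain by increasing the measure on each slab in proportion to its weight.

\begin{lem}\label{lem:step}
There is a constant $\kappa\in(0,1]$, depending only on $n$ and $A$, with the following property. Let $\nu$ be a finite measure on $E$ with $u(\nu,\Gamma)\leq1$, and define $\nu'$ by
\begin{equation}\label{eq:reweight}
d\nu'(z)=\big(1+\kappa\,w_J(\nu)\,\xi(z)\big)\,d\nu(z)\quad\text{for }z\in E_J\,.
\end{equation}
Partition $\Gamma$ into cubes $\Gamma'$ of side $h_{k+2}$. Then
\[\avg_{\Gamma'}\Phi(u(\nu',\Gamma'))\leq(1+O(e))\,\Phi(u(\nu,\Gamma))\,.\]
\end{lem}

\begin{proof}
Write $u=u(\nu,\Gamma)$, $u'=u(\nu',\Gamma)$, $X=X(\nu)$, and $X'=X(\nu')$. By~\eqref{eq:sumw}, $\nu\leq\nu'\leq2\nu$. Hence $X\leq X'$ and $u'\leq2u\leq2$. For each $z$, the set of $a$ with $(a,\pi_az)\in\Gamma$ has measure at most $h^M$, so
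\begin{equation}\label{eq:drift}
u'\leq u+\kappa\sum_Jw_J(\nu)\,h^{-m}\int_{E_J}\xi\,d\nu=u+\kappa X\,.
\end{equation}

Let $\Delta(\Gamma')=u(\nu',\Gamma')-u'$, which has average zero, and let $H(t)=\min\{|t|,t^2\}$. For $0\leq s\leq2$ and $t\geq0$,
\[\Phi(s)+\Phi'(s)(t-s)-\Phi(t)=\frac{(t-s)^2}{(1+s)^2(1+t)}\geq\frac{H(t-s)}{36}\,.\]
Taking $s=u'$ and averaging gives
\begin{equation}\label{eq:concave}
\avg_{\Gamma'}\Phi(u(\nu',\Gamma'))\leq\Phi(u')-\frac1{36}\avg_{\Gamma'}H(\Delta)\,.
\end{equation}

Apply Lemma~\ref{lem:test} to $\nu'$, and let $\bar S(\Gamma')$ be the value of $S$ at the center of $\Gamma'$. Since $h_{k+2}/\delta\leq e$, the function $S$ varies by $O(eu)$ on each $\Gamma'$. Using $u^2\leq u$, we deduce that
\[\avg_{\Gamma'}\Delta\bar S\geq\frac{c_1}{2}X'-O(eu)\quad\text{and}\quad\avg_{\Gamma'}\bar S^2\lesssim X'+eu\,.\]
We have $H(t)\geq ts-s^2$ whenever $|s|\leq1$. Because $\bar S$ is bounded, we may take $s=\lambda\bar S$ for a small constant $\lambda>0$. If $\lambda$ is small enough in terms of $n$ and $A$, then
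\[\avg_{\Gamma'}H(\Delta)\geq\frac{\lambda c_1}{4}X'-O(eu)\geq\frac{\lambda c_1}{4}X-O(eu)\,.\]
None of these constants depends on $\kappa$. Let $\kappa=\lambda c_1/144$. As $0\leq\Phi'\leq1$, inequalities~\eqref{eq:drift} and~\eqref{eq:concave} now give
\[\avg_{\Gamma'}\Phi(u(\nu',\Gamma'))\leq\Phi(u)+O(eu)\,.\]
Finally, $u\leq2\Phi(u)$ because $u\leq1$.
\end{proof}

\section{Projection Theorems}\label{sec:proj}

We now iterate Lemma~\ref{lem:step}. The outcome is a weak-type estimate: few planes contain \emph{any} point of $E$ at which the discrete potential is large. All of our main theorems follow from it.

\begin{thm}\label{thm:engine}
There is a constant $C_0$, depending only on $n$ and $A$, such that every finite measure $\nu$ on $E$ satisfies
\[\Big|T\Big(\Big\{z\in E:\sum_{k\geq0}\theta_k^\nu(z)>C_0\Big\}\Big)\Big|\lesssim\nu(E)\,.\]
\end{thm}

\begin{proof}
Fix a shift $\tau\in\{0,1/3\}^{M+m}$ and a starting level $k_1\in\{k_0,k_0+1\}$. A \emph{cell of level $k$} is a cube of the grid $\tau+h_k\Z^{M+m}$. We attach measures $\nu_\Gamma$ to certain cells $\Gamma$ of levels $k_1,k_1+2,k_1+4,\ldots$ as follows.
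\begin{itemize}
\item Each cell of level $k_1$ that meets $[-1,1]^M\times\R^m$ receives the measure $\nu$.
\item If a cell $\Gamma$ has received a measure and $u(\nu_\Gamma,\Gamma)>1$, then $\Gamma$ is \emph{stopped}, and its subcells receive nothing.
\item If a cell $\Gamma$ of level $k$ has received a measure and is not stopped, then each of its subcells of level $k+2$ receives the measure $(\nu_\Gamma)'$ defined by~\eqref{eq:reweight}.
\end{itemize}
All of these cells lie in $[-2,2]^M\times\R^m$.

Let $\Psi_k$ be the sum of $|\Gamma|\,\Phi(u(\nu_\Gamma,\Gamma))$ over the cells of level $k$ that have received a measure and the cells stopped at earlier levels. Then $\Psi_{k_1}\leq4^M\nu(E)$, and Lemma~\ref{lem:step} gives $\Psi_{k+2}\leq(1+O(e_k))\Psi_k$. Hence $\Psi_k\lesssim\nu(E)$ for all these $k$. Each stopped cell contributes at least $|\Gamma|/2$, so the stopped cells have total measure $O(\nu(E))$.

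Now let $z\in E$ and $a\in[-1,1]^M$, and suppose that $p=(a,\pi_az)$ lies in no stopped cell. For $k=k_1,k_1+2,\ldots$, let $\Gamma_k$ be the cell of level $k$ containing $p$. The measure $\nu_{\Gamma_k}$ is $\nu$ times a finite product of factors from~\eqref{eq:reweight}. Let $W_k$ be the infimum of that product over $E\cap Q_k(z)$. Then $W_{k_1}=1$, and $W_k$ is nondecreasing.

Call $k$ \emph{deep} if $p$ has depth at least $h_k/6$ in $\Gamma_k$. For such $k$, let $w$ be the weight, with respect to $\nu_{\Gamma_k}$ and $\Gamma_k$, of the slab that contains $Q_k(z)$. By Observation~\ref{obs:chords}(ii) and inequality~\eqref{eq:sumw},
\[c_2W_k\theta_k^\nu(z)\leq w\leq1\quad\text{and}\quad W_{k+2}\geq W_k(1+\kappa c_2w)\,.\]
Therefore,
\[\frac1{W_k}-\frac1{W_{k+2}}\geq\frac{\kappa c_2w}{2W_k}\geq\frac{\kappa c_2^2}{2}\,\theta_k^\nu(z)\,.\]
The left side is nonnegative at every level and telescopes, so
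\begin{equation}\label{eq:deep}
\sum_{k\text{ deep}}\theta_k^\nu(z)\leq\frac{2}{\kappa c_2^2}\,.
\end{equation}

We carry out this construction for all $2^{M+m+1}$ choices of $(\tau,k_1)$. The sets $h_k\Z$ and $1/3+h_k\Z$ are at distance $h_k/3$ from each other. Thus, for every $p$, each $k\geq k_0$ is deep for at least one choice. By~\eqref{eq:deep}, there is a set $\mathcal B$ of measure $O(\nu(E))$ such that $\sum_{k\geq k_0}\theta^\nu_k(z)\lesssim1$ whenever $z\in E$, $a\in[-1,1]^M$, and $(a,\pi_az)\notin\mathcal B$.

For each $k<k_0$, at most $\nu(E)/r_k^m$ cubes $Q\in\cD_k$ have $\nu(Q)>r_k^m$, and each of them has $|T(Q)|\leq C_nr_k^m$. We add these sets $T(Q)$ to $\mathcal B$. Its measure is still $O(\nu(E))$, and now $\sum_{k\geq0}\theta_k^\nu(z)\lesssim1$ whenever $(a,\pi_az)\notin\mathcal B$.
\end{proof}

\subsection{Favard Measure and Riesz Capacity}

To prove our first main theorem, we apply Theorem~\ref{thm:engine} to a measure whose discrete potential is large at every point of $E$.

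{\renewcommand{\thethm}{\ref{thm:main1}}
\begin{thm}
Let $E\subseteq\R^n$ be $(m,A)$-lacunary. Then
\[C^{-1}\Capa_m(E)\leq\Fav_m(E)\leq C\Capa_m(E)\,,\]
where $C$ depends only on $n$ and $A$. In particular, $\cH^m(\proj_VE)$ is either positive for almost every $V$ or zero for almost every $V$.
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
By Theorem~\ref{thm:classical}, it suffices to prove the upper bound, and we may assume that $\Fav_m(E)>0$.

The quantity $\cE_j(\nu)$ depends only on the masses of the finitely many cubes of $\cD_j$ that meet $E$. It therefore has a minimizer $\nu_j$ among probability measures on $E$. Let $z\in E$, and let $\nu_{j,t}$ be $(1-t)\nu_j$ plus an atom of mass $t$ at $z$. The derivative of $\cE_j(\nu_{j,t})$ at $t=0$ is nonnegative, which means that
\[\sum_{k=0}^j\theta_k^{\nu_j}(z)\geq\cE_j(\nu_j)\,.\]
For the measure $2C_0\nu_j/\cE_j(\nu_j)$, the set in Theorem~\ref{thm:engine} is thus all of $E$. By inequality~\eqref{eq:chart},
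\begin{equation}\label{eq:favenergy}
\cE_j(\nu_j)\lesssim1/\Fav_m(E)\quad\text{for every }j\,.
\end{equation}

Let $\nu$ be a weak limit of a subsequence of $(\nu_j)$. It is a probability measure on $E$. For $i\leq j$, Lemma~\ref{lem:energy} gives
\[\iint\frac{d\nu_j(z)\,d\nu_j(z')}{\max\{|z-z'|,r_i\}^m}\lesssim\cE_i(\nu_j)\leq\cE_j(\nu_j)\lesssim\frac1{\Fav_m(E)}\,.\]
The kernel is continuous, so the same bound holds for $\nu$. Letting $i\to\infty$, monotone convergence yields $I_m(\nu)\lesssim1/\Fav_m(E)$.
\end{proof}

\begin{rem}
A bi-Lipschitz image in $\R^n$ of a lacunary set is a finite union of lacunary sets, and bi-Lipschitz maps preserve sets of capacity zero. So for lacunary sets, having Favard measure zero is a bi-Lipschitz invariant. For general planar sets it is not even a conformal invariant~\cite{Mattila86}.
\end{rem}

\subsection{Vitushkin's Problem}

Once $E$ is known to carry a measure of finite energy, a standard argument produces the required functions.

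{\renewcommand{\thethm}{\ref{thm:main2}}
\begin{thm}
If $E\subseteq\C$ is $(1,A)$-lacunary, then
\[\gamma(E)\geq c\Fav_1(E)\,,\]
where $c>0$ depends only on $A$. If $E\subseteq\R^n$ is $(n-1,A)$-lacunary and $\Fav_{n-1}(E)>0$, then $E$ is not removable for Lipschitz harmonic functions.
\end{thm}
\addtocounter{thm}{-1}}

\begin{proof}
Let $m=n-1$, and suppose that $\Fav_m(E)>0$. By Theorem~\ref{thm:main1}, there is a probability measure $\nu$ on $E$ with $I=I_m(\nu)\lesssim1/\Fav_m(E)$. Write $U^\nu(z)=\int|z-z'|^{-m}\,d\nu(z')$. The set $F=\{z\in E:U^\nu(z)\leq2I\}$ is compact, by lower semicontinuity, and $\nu(F)\geq1/2$. Let $\mu$ be the restriction of $\nu$ to $F$. If $z\in\R^n$ and $z^*$ is a nearest point of $F$, then $|z^*-z'|\leq2|z-z'|$ for all $z'\in F$. Hence $U^\mu\leq2^{m+1}I$ everywhere.

In the plane, the function
\[f(z)=\frac1{4I}\int\frac{d\mu(z')}{z-z'}\]
is analytic off $E$, is bounded by $1$, and has $|f'(\infty)|\geq1/(8I)$. This proves the first claim.

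In $\R^n$, convolve $\mu$ with the fundamental solution of the Laplacian. The distributional gradient of the result is bounded by $C_nU^\mu$, so the result agrees almost everywhere with a Lipschitz function. Its Laplacian is $\mu\neq0$. It is therefore harmonic off $E$ and not harmonic on $\R^n$.
\end{proof}

\subsection{Cantor Sets}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We may assume that $A\geq1$. The subcubes formed at step $k$ have disjoint interiors and side $\delta_{k-1}/q_k$. The hypothesis $L_k\leq AL_{k-1}$ says that their volume is at least $d_k^n/A$. A ball of radius $d_k$ thus meets at most $C_nA$ of them, and $E$ is $(m,C_nA)$-lacunary.

Let $N_k=(q_1\cdots q_k)^n$ be the number of cubes kept at step $k$. The set $E$ meets $O(N_k)$ cubes of $\cD_k$. By the Cauchy--Schwarz inequality, every probability measure $\nu$ on $E$ has
\[\sum_{k=0}^jL_k^{-1}\lesssim\cE_j(\nu)\,.\]
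The upper bound now follows from~\eqref{eq:favenergy}.

For the lower bound, let $\nu$ be the distribution of the point obtained by choosing one of the kept cubes uniformly at each step. A cube of $\cD_k$ meets at most $C_n$ of the cubes kept at step $k$, so it has measure at most $C_n/N_k$. Hence $\cE_j(\nu)\lesssim\sum_kL_k^{-1}$ for every $j$. By Lemma~\ref{lem:energy}, the same bound holds for $I_m(\nu)$, and Theorem~\ref{thm:classical} applies.
\end{proof}

\begin{rem}
For $\delta_k\leq t\leq\delta_{k-1}$, the last measure gives each ball of radius $t$ mass $O(1+(t/d_k)^n)/N_k=O(t^m/L_k)$. If $L_k\to\infty$, it follows that $E$ does not have $\sigma$-finite $\cH^m$ measure. When $L_k$ is comparable to $k\log k$, for example, the Besicovitch--Federer theorem does not apply, yet almost every projection is null, however the cubes are placed.
\end{rem}

\section{Conclusion}

We have determined the Favard measure of every lacunary compact set up to a constant factor, and we have deduced Vitushkin's inequality for these sets. The main tool is Lemma~\ref{lem:step}, which turns pairwise orthogonality into the kind of extinction estimate that independence provides for random sets.

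The implication~\eqref{eq:vit} for arbitrary compact sets remains open. Theorem~\ref{thm:main1} itself cannot extend that far, because a segment has positive Favard length and zero Riesz capacity. Our proof uses the rapid decrease of the scales to ensure that each level is tested against a finer range of directions than all earlier levels. Without that hypothesis, one set of directions of positive measure could suppress the fluctuations at many consecutive levels. An extension of this method to general sets would need a quantitative bound on that effect, along with a separate treatment of the scales at which the set is flat.

\appendix
\section{Appendix}

The following counting lemma is used in the proof of Lemma~\ref{lem:waves}. It bounds the number of points of a well-separated set that a typical projection sends close to a given point, even when the projection ranges over a small cube of parameters.

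\begin{lem}\label{lem:count}
Let $Z\subseteq\R^n$ have at most $N$ points in every ball of radius $d$. Let $z=(x,y)\in\R^n$, $R\geq d$, and $t>0$, and let $I\subseteq[-2,2]^M$ be a cube of side $\sigma$. For $a\in I$, let
\[Z(a)=\{z'=(x',y')\in Z:|\pi_a(z'-z)|\leq t\}\,.\]
\begin{itemize}
\item[\textup{(i)}] For every $a\in I$, at most $C_nN(1+t/d)^m$ points of $Z(a)$ have $|x'-x|\leq d$.
\item[\textup{(ii)}] The number of points of $Z(a)$ with $d<|x'-x|\leq R$, averaged over $a\in I$, is at most
\[C_nNt^m\left(\frac{R^l}{d^n}+\log\Big(\frac{2R}{d}\Big)\left(\frac{R^l}{d^n}\Big(\frac{d}{\sigma R}\Big)^m+\frac1{(\sigma d)^m}\right)\right)\,.\]
\end{itemize}
\end{lem}

\begin{proof}
For $a\in I$, the shear $(x,y)\mapsto(x,y-ax)$ is $C_n$-bi-Lipschitz. Covering by balls of radius $d$, we see that for $\rho\geq d$ and $s>0$,
\begin{equation}\label{eq:box}
\#\{z'\in Z:|x'-x|\leq2\rho,\ |\pi_a(z'-z)|\leq s\}\leq C_nN\Big(\frac\rho d\Big)^l\Big(1+\frac sd\Big)^m\,.
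\end{equation}
Taking $\rho=d$ and $s=t$ proves (i).

For (ii), let $\rho=2^id\leq R$ with $i\geq0$, let $s=t+\sigma\rho$, and consider the points with $\rho<|x'-x|\leq2\rho$. Fix $a_0\in I$. If such a point belongs to $Z(a)$ for some $a\in I$, then $|\pi_{a_0}(z'-z)|\leq C_ns$. The number of these points is therefore bounded by the right side of~\eqref{eq:box}.

For each of them, the condition $z'\in Z(a)$ confines each of the $m$ rows of $a$ to a slab of width at most $2t/\rho$ in $\R^l$. So it holds for a proportion of $a\in I$ that is at most
\[C_n\min\{1,t/(\sigma\rho)\}^m\leq C_n(t/s)^m\,.\]
The average number of these points in $Z(a)$ is thus at most
\[C_nNt^m\Big(\frac\rho d\Big)^l\Big(\frac1{s^m}+\frac1{d^m}\Big)\leq C_nNt^m\Big(\frac{\rho^{\,l-m}}{d^l\sigma^m}+\frac{\rho^l}{d^n}\Big)\,.\]
We sum over the at most $\log_2(2R/d)$ values of $\rho$. The second terms form a geometric series, and in the first terms we use $\rho^{\,l-m}\leq d^{\,l-m}+R^{\,l-m}$. This gives the stated bound.
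\end{proof}

\end{document}
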